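\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}

\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\Shift}{\mathtt{Shift}}

\title{Precoloring Extension with $\Delta+1$ Colors at Distance Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albertson and Moore conjectured in 2001 that, in a graph of maximum degree $\Delta$, every precoloring of a set of edges at pairwise distance at least $3$ extends to a proper $(\Delta+1)$-edge-coloring. We prove this for all triangle-free graphs and every $\Delta$. More generally, we prove it for every graph, unless two differently precolored edges both lie in triangles and are at distance exactly $3$. The proof uses Bernshteyn's multi-step Vizing chains.
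\end{abstract}

\maketitle

\section{Introduction}

\subsection{Precolorings and Vizing's theorem}

All graphs in this paper are finite and simple, and $[k]$ stands for $\set{1,\ldots,k}$. By Vizing's theorem \cite{Viz}, the edges of a graph of maximum degree $\Delta$ can be properly colored from the palette $[\Delta+1]$. We ask how much of such a coloring can be dictated in advance.

The \textbf{distance} between two edges is the least distance between an end of one and an end of the other. A \textbf{distance-$t$ matching} is a set of edges whose pairwise distances are at least $t$.

\begin{conj}[Albertson--Moore \cite{AM}]\label{conj:AM}
Let $G$ be a graph of maximum degree $\Delta$ and let $M$ be a distance-$3$ matching in $G$. Then every map $c\colon M\to[\Delta+1]$ extends to a proper $(\Delta+1)$-edge-coloring of $G$.
\end{conj}

Edwards, Gir\~ao, van den Heuvel, Kang, Puleo, and Sereni \cite{E+} proposed a stronger conjecture. It allows distance-$2$ matchings, and also multigraphs of maximum multiplicity $\mu$, with the palette $[\Delta+\mu]$. They verified it in the bipartite and subcubic cases and for planar graphs of large maximum degree. The case where only one color is prescribed follows from a theorem of Berge and Fournier \cite{BF}. For arbitrary graphs, Gir\~ao and Kang \cite{GK} showed that distance $9$ is enough. Using the Goldberg--Seymour theorem, Cao, Chen, Jing, Qi, and Shan \cite{C+} lowered the distance to $3$ for multigraphs with $\mu\geq 2$. Their result does not apply to simple graphs, where a vertex of maximum degree has just one color to spare.

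We reach the conjectured distance for simple graphs when the precolored edges avoid triangles.

\begin{theo}\label{theo:main}
Conjecture~\ref{conj:AM} holds whenever no edge of $M$ lies in a triangle. In particular, it holds for all triangle-free graphs.
\end{theo}

Our method also tolerates triangles, as long as they are not too tightly interlocked. Say that a vertex is \textbf{near} an edge $e$ if it is not an end of $e$ but is adjacent to one.

\begin{theo}\label{theo:triangles}
Let $G$, $M$, and $c$ be as in Conjecture~\ref{conj:AM}. Suppose $M$ has a linear order with the following property: for every triangle $uvy$ with $uv\in M$, at most one neighbor of $y$ has degree $\Delta$ and is near an edge $e\in M$ with $e>uv$ and $c(e)\neq c(uv)$. Then $c$ extends to a proper $(\Delta+1)$-edge-coloring of $G$.

Such an order exists unless $M$ contains two edges of different colors that both lie in triangles and are at distance exactly $3$.
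\end{theo}

We do not prove Conjecture~\ref{conj:AM} in full. It remains open for those precolorings that admit no order as in Theorem~\ref{theo:triangles}.

\subsection{Prescribing missing colors}

Giving an edge $uv$ the color $\gamma$ amounts to deleting it and requiring that $\gamma$ be \textbf{missing} at $u$ and at $v$, that is, used on no edge there. We work with requirements of this kind throughout. In their simplest form they can be met with no assumption on triangles or degrees.

\begin{theo}\label{theo:vertices}
Let $H$ be a graph of maximum degree $\Delta$ and let $I$ be a set of vertices at pairwise distance at least $3$. For every map $c\colon I\to[\Delta+1]$, there is a proper $(\Delta+1)$-edge-coloring of $H$ in which $c(x)$ is missing at $x$ for all $x\in I$.
\end{theo}

Some separation is needed here. For even $\Delta$, no two vertices of $K_{\Delta+1}$ miss the same color in any proper $(\Delta+1)$-edge-coloring.

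The three theorems above are special cases of one statement. Given an independent set $I$, call a vertex a \textbf{junction} if it has at least two neighbors in $I$.

\begin{theo}\label{theo:general}
Let $H$ be a graph of maximum degree at most $\Delta$, let $I$ be an independent set in $H$, and let $Z$ be the set of vertices with a neighbor in $I$. Let $c\colon I\cup Z\to[\Delta+1]$ and $r\colon I\cup Z\to\set{0,1,2,\ldots}$ be maps such that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $c(x)=c(y)$ and $r(x)=r(y)$ for every edge $xy$ with $x\in I$;
\item\label{H2} every vertex of $I$ adjacent to a junction has degree at most $\Delta-1$;
\item\label{H3} every junction $y$ has at most one neighbor $w\in Z$ with $\deg(w)=\Delta$, $r(w)\geq r(y)$, and $c(w)\neq c(y)$.
\end{enumerate}
Then $H$ has a proper $(\Delta+1)$-edge-coloring in which $c(x)$ is missing at $x$ for all $x\in I$.
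\end{theo}

A positive answer to the next question would finish the proof of Conjecture~\ref{conj:AM}.

\begin{ques}
Does Theorem~\ref{theo:general} hold without \ref{H3}?
\end{ques}

The idea behind the proof comes from Bernshteyn's distributed edge-coloring algorithm \cite{Ber}, which builds on work of Greb\'\i k and Pikhurko \cite{GP}. When the alternating path of a Vizing chain is unusable, one cuts it short, starts a new chain at the cut, and repeats. The resulting \emph{multi-step Vizing chain} is controlled by tracing its paths backward. In \cite{Ber} a path is unusable because it is too long, and the cut is random. Here it is unusable because it would violate a prescription, and the cut is at its last edge.

Two other earlier ideas play a part. Gir\~ao and Kang \cite{GK} already interrupt alternating paths close to precolored edges. Christiansen \cite{Chr} proved a local version of Vizing's theorem by measuring the progress of truncated chains with a potential that counts missing colors. What we add is a potential suited to precolorings, together with an argument for the steps at which that potential stalls.

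\section{From Theorem~\ref{theo:general} to Theorems~\ref{theo:main}, \ref{theo:triangles}, and \ref{theo:vertices}}

In the setting of Theorem~\ref{theo:vertices}, the set $I$ is independent and there are no junctions. Give each $y\in Z$ the $c$-value of its unique neighbor in $I$, and let $r\equiv0$. Then Theorem~\ref{theo:general} applies.

For Theorem~\ref{theo:triangles}, let $H$ be obtained from $G$ by deleting the edges of $M$, and let $I$ be the set of their ends. Since $M$ is a distance-$3$ matching, $I$ is independent in $H$ and each vertex of $Z$ is near exactly one edge of $M$. If $v$ is an end of $e\in M$ or is near $e$, let $c(v)=c(e)$ and let $r(v)$ be the position of $e$ in the given order. Then \ref{H1} holds. So does \ref{H2}, because every vertex of $I$ has lost an edge.

The junctions are exactly the vertices that form a triangle with an edge of $M$, so \ref{H3} is the assumption on the order. Take the coloring of $H$ given by Theorem~\ref{theo:general} and color each $e\in M$ with $c(e)$. This is the required extension.

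For the last sentence of Theorem~\ref{theo:triangles}, order $M$ so that the edges lying in triangles come last. Let $uvy$ be a triangle with $uv\in M$, and suppose a neighbor of $y$ is near an edge $e>uv$ of a different color. Then $e$ also lies in a triangle, and its distance from $uv$ is at most $3$, hence exactly $3$. So if there is no such pair of edges, the order has the required property. Theorem~\ref{theo:main} is a special case.

\section{Informal overview of the proof of Theorem~\ref{theo:general}}

Suppose first that there are no junctions. We have colored all edges but one, respecting the prescriptions, and we try to color the last edge with a Vizing chain. The only new obstacle is that the alternating path, with colors $\alpha$ and $\beta$, may end at a vertex $x\in I$ with $c(x)\in\set{\alpha,\beta}$. Exchanging the two colors would then put $c(x)$ on the last edge $yx$. We leave that edge uncolored instead and start again from there.

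The failed attempt leaves something behind: $y$ now misses $c(x)$. Call such a neighbor of $x$ \emph{shielded}. The number of shielded vertices is our measure of progress. To protect the shields already gained, we build the next fan with pivot $x$. Its other vertices are neighbors of $x$, so it cannot disturb the shields around any other vertex of $I$.

There are two possibilities. If the fan can be completed without using the color $c(x)$, the next attempt either succeeds or creates one more shield. Otherwise the fan runs into another shielded neighbor $z$ of $x$. In that case we move the uncolored edge to $xz$, give up the shield at $z$, and follow the path that starts at $z$ with \emph{the same two colors} $\alpha$ and $\beta$. If this attempt fails too, the number of shields is unchanged.

It remains to rule out an endless run of steps of the second kind. Because the pair of colors stays fixed, these steps can be traced backward. The last edge of a path determines the path, and the first vertex of the path has only one neighbor in $I$. Consequently no vertex of $I$ is visited twice.

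At a junction the backward step is ambiguous. There we use a fan whose pivot is the junction itself. Such a fan can destroy shields elsewhere, and the map $r$ serves to weight the shields so that the gain exceeds the loss.

\section{States, fans, and paths}

\subsection{Basics}\label{subsec:basics}

Fix $\Delta$ and suppose that Theorem~\ref{theo:general} fails. For the rest of the paper, let $H$, $I$, $c$, $r$ be a counterexample with as few edges as possible. Note that $I\cap Z=\varnothing$.

A \textbf{coloring} means a proper, possibly partial, edge-coloring of $H$ from the palette $[\Delta+1]$. We write $\miss(\phi,v)$ for the set of colors missing at $v$ under $\phi$. This set is nonempty, and it has at least two elements if $\deg(v)<\Delta$ or if $v$ meets an uncolored edge. For distinct colors $\alpha$ and $\beta$, an \textbf{$\alpha\beta$-edge} is an edge colored $\alpha$ or $\beta$. The \textbf{$\alpha\beta$-subgraph} is the spanning subgraph formed by these edges. Its components are paths (possibly single vertices) and cycles.

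A coloring $\phi$ is \textbf{admissible} if $c(x)\in\miss(\phi,x)$ for all $x\in I$. By assumption, no admissible coloring is total. A \textbf{state} is a triple $(\phi,x,y)$ in which $x\in I$ and $\phi$ is an admissible coloring whose only uncolored edge is $xy$.

States exist. Indeed, some edge $xy$ has an end $x\in I$, as otherwise Vizing's theorem would give a total admissible coloring. Deleting $xy$, and restricting $c$ and $r$ if $Z$ shrinks, preserves \ref{H1}--\ref{H3}. So the minimality of $H$ gives a state.

For $v\in I\cup Z$, put $\omega(v)=(\Delta+1)^{r(v)}$. A vertex $y\in Z$ is \textbf{shielded} in $\phi$ if $c(y)\in\miss(\phi,y)$. Let $\Phi(\phi)$ be the sum of $\omega(y)$ over all shielded vertices $y$. The \textbf{value} of a state $(\phi,x,y)$ is
\[
\Phi(\phi)-\omega(x).
\]

\subsection{Fans}

Let $\phi$ be a coloring whose only uncolored edge is $pw_0$. For each neighbor $w$ of $p$, fix a set $U(w)\subseteq\miss(\phi,w)$. A \textbf{$U$-fan} with \textbf{pivot} $p$ is a sequence $F=(w_0,\ldots,w_k)$, $k\geq0$, of distinct neighbors of $p$ such that $\phi(pw_{i+1})\in U(w_i)$ for all $i<k$.

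The coloring $\Shift(\phi,F)$ is obtained by giving $pw_i$ the color $\phi(pw_{i+1})$ for each $i<k$ and uncoloring $pw_k$. It is proper, and the same colors are missing at $p$ as before. For $i<k$, the only color that ceases to be missing at $w_i$ is $\phi(pw_{i+1})$. No color ceases to be missing at any other vertex.

The next lemma is Vizing's fan argument in the form we need; compare \cite{SSTF}.

\begin{lemma}[Fan lemma]\label{lemma:fan}
Let $W$ be the set of last vertices of $U$-fans, and let $\alpha\in\miss(\phi,p)$. Suppose that
\begin{equation}\label{eq:count}
\sum_{w\in W}|U(w)|\,\geq\,|W|.
\end{equation}
Then there are a $U$-fan $F$, with last vertex $w$, and a color $\delta\in U(w)$ such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{fan:i} $\delta\in\miss(\phi,p)$, or
\item\label{fan:ii} $\delta\notin\miss(\phi,p)$, and $p$ and $w$ lie in different components of the $\alpha\delta$-subgraph of $\Shift(\phi,F)$.
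\end{enumerate}
\end{lemma}

\begin{proof}
Assume that \ref{fan:i} never holds. Then each color in $U(w)$, $w\in W$, appears on an edge $ps$ with $s\neq w_0$. Moreover $s\in W$, since a $U$-fan ending at $w$ either contains $s$ already or can be extended by $s$. Hence the sets $U(w)$, $w\in W$, contain at most $|W|-1$ colors in all. By \eqref{eq:count}, there is a color $\delta$ for which $D=\set{w\in W:\delta\in U(w)}$ has at least two elements.

Let $K$ be the component of $p$ in the $\alpha\delta$-subgraph of $\phi$. It is a path with $p$ as one end. The vertices of $D$ miss $\delta$, so at most one of them lies on $K$. Choose a shortest $U$-fan $F=(w_0,\ldots,w_k)$ with $w_k\in D\setminus V(K)$.

No edge at $p$ has color $\alpha$. So if none of the edges $pw_i$ has color $\delta$, shifting $F$ does not change the $\alpha\delta$-subgraph. If $\phi(pw_{i+1})=\delta$, then $w_i\in D$, and $w_i\in V(K)$ by the choice of $F$. In this case the shift replaces the $\alpha\delta$-edge $pw_{i+1}$ by $pw_i$, and both of these edges have their ends in $V(K)$. Either way, the component of $w_k$ is unchanged and does not contain $p$.
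\end{proof}

\subsection{Truncated paths}

We now describe what happens when we try to finish the coloring along an alternating path.

\begin{lemma}[Truncation]\label{lemma:cut}
Let $\psi$ be an admissible coloring whose only uncolored edge is $pw$. Let $\alpha\in\miss(\psi,p)$ and $\delta\in\miss(\psi,w)$ be distinct colors, and let $P$ be the component of $w$ in the $\alpha\delta$-subgraph. Suppose that:
\begin{itemize}
\item $p$ does not lie on $P$;
\item if $p\in I$, then $c(p)\neq\alpha$;
\item if $w\in I$, then $c(w)\notin\set{\alpha,\delta}$.
\end{itemize}
Then $P$ is a path from $w$ to a vertex $x'\in I\setminus\set{w}$ with $c(x')\in\set{\alpha,\delta}$. Let $y'x'$ be its last edge. Define $\psi'$ by coloring $pw$ with $\alpha$, uncoloring $y'x'$, and exchanging $\alpha$ and $\delta$ on the rest of $P$. Then $(\psi',x',y')$ is a state in which $y'$ is shielded and $x'$ misses both $\alpha$ and $\delta$. Its value is
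\begin{equation}\label{eq:value}
\Phi(\psi)-\lambda(p,\alpha)-\lambda(w,\delta),
\end{equation}
where $\lambda(v,\gamma)=\omega(v)$ if $v\in Z$ and $c(v)=\gamma$, and $\lambda(v,\gamma)=0$ otherwise.
\end{lemma}

\begin{proof}
Since $w$ misses $\delta$, the component $P$ is a path starting at $w$. Exchange $\alpha$ and $\delta$ on all of $P$ and color $pw$ with $\alpha$. The result is a total proper coloring $\chi$, which cannot be admissible.

The sets of missing colors under $\psi$ and $\chi$ differ only at $p$ and at the ends of $P$. By the hypotheses, no prescription is violated at $p$ or at $w$. Hence $P$ has another end $x'\in I$, and $\chi(y'x')=c(x')\in\set{\alpha,\delta}$. This is the only violation. The coloring $\psi'$ is $\chi$ with $y'x'$ uncolored, so it is admissible and $x'$ misses both colors.

In passing from $\psi$ to $\chi$, the vertex $p$ stops missing $\alpha$ and the vertex $w$ stops missing $\delta$. The only other change is at $x'$, which is not in $Z$. Thus $\Phi(\chi)$ equals \eqref{eq:value}. Finally, $c(y')=c(x')$ by \ref{H1}, so uncoloring $y'x'$ turns $y'$ from unshielded to shielded. Therefore
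\[
\Phi(\psi')=\Phi(\chi)+\omega(y')=\Phi(\chi)+\omega(x').\qedhere
\]
\end{proof}

\section{Optimal states}

A state is \textbf{optimal} if its value is as large as possible. A state $(\phi,x,y)$ is \textbf{tight} if it is optimal and $y$ is shielded. We apply Lemma~\ref{lemma:fan} twice, once at each end of the uncolored edge.

\begin{lemma}[Rotation]\label{lemma:rotate}
Let $(\phi,x,y)$ be an optimal state. Then there is a tight state $(\psi,x,z)$ with $z\neq y$, where $\psi$ is obtained from $\phi$ by shifting a fan with pivot $x$.
\end{lemma}

\begin{proof}
Take $p=x$, $w_0=y$, and $U(w)=\miss(\phi,w)\setminus\set{c(x)}$. Every neighbor $w$ of $x$ lies in $Z$ and has $c(w)=c(x)$, and no edge at $x$ has this color. So shifting a $U$-fan preserves admissibility and does not change which vertices are shielded. In particular, it produces another optimal state.

Suppose that $U(w)\neq\varnothing$ for all $w\in W$, so that \eqref{eq:count} holds. Since $x$ meets an uncolored edge, we can pick $\alpha\in\miss(\phi,x)\setminus\set{c(x)}$. Let $F$, $w$, $\delta$ be given by Lemma~\ref{lemma:fan}. In case \ref{fan:i}, shifting $F$ and coloring $xw$ with $\delta$ gives a total admissible coloring, which is impossible. In case \ref{fan:ii}, Lemma~\ref{lemma:cut} applies to $\Shift(\phi,F)$. As $x\notin Z$ and $\delta\neq c(w)$, it gives a state of value $\Phi(\phi)>\Phi(\phi)-\omega(x)$. This contradicts optimality.

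Hence some $z\in W$ satisfies $\miss(\phi,z)=\set{c(x)}$. Then $z$ is shielded, and $z\neq y$ because $y$ misses at least two colors. Shift a $U$-fan ending at $z$.
\end{proof}

\begin{lemma}[Junctions]\label{lemma:junction}
If $(\phi,x,y)$ is a tight state, then $y$ is not a junction.
\end{lemma}

\begin{proof}
Suppose that $y$ is a junction, and write $\gamma=c(y)$. Since the state is tight, $\gamma\in\miss(\phi,y)$. This time take $p=y$ and $w_0=x$. Call a neighbor $w$ of $y$ \emph{reserved} if either $w\in I$, or $w\in Z$ with $r(w)\geq r(y)$ and $c(w)\neq\gamma$. Set
\[
U(w)=\begin{cases}
\miss(\phi,w)\setminus\set{c(w)}&\text{if $w$ is reserved},\\
\miss(\phi,w)&\text{otherwise}.
\end{cases}
\]
The set $U(w)$ can be empty only if $w$ is reserved and has degree $\Delta$. By \ref{H2} and \ref{H3}, there is at most one such $w$. By \ref{H2} again, $x$ meets at most $\Delta-2$ colored edges, so $|U(x)|\geq2$. Thus \eqref{eq:count} holds.

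Pick $\alpha\in\miss(\phi,y)\setminus\set{\gamma}$. Let $F=(w_0,\ldots,w_k)$ and $\delta\in U(w_k)$ be given by Lemma~\ref{lemma:fan}, and put $\psi=\Shift(\phi,F)$. Since the neighbors of $y$ in $I$ are reserved, $\psi$ is admissible. In case \ref{fan:i}, coloring $yw_k$ with $\delta$ gives a total admissible coloring, which is impossible.

So \ref{fan:ii} holds. We have $y\notin I$, and if $w_k\in I$, then $c(w_k)=\gamma\notin\set{\alpha,\delta}$. Hence Lemma~\ref{lemma:cut} applies to $\psi$, and $\lambda(y,\alpha)=0$. Put $\delta_i=\phi(yw_{i+1})$ for $i<k$, and put $\delta_k=\delta$. The resulting state has value at least
\[
\Phi(\phi)-\sum_{i=0}^k\lambda(w_i,\delta_i).
\]
Consider a nonzero term of the sum, so that $w_i\in Z$ and $c(w_i)=\delta_i$. Since $\delta_i\in U(w_i)$, the vertex $w_i$ is not reserved. Since $\delta_i$ appears at $y$ and $\gamma$ does not, $c(w_i)\neq\gamma$. It follows that $r(w_i)<r(y)$. There are at most $\Delta$ terms, so the sum is at most
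\[
\Delta(\Delta+1)^{r(y)-1}<\omega(y)=\omega(x).
\]
The new state therefore has a larger value than $(\phi,x,y)$, a contradiction.
\end{proof}

\section{The multi-step chain}

\subsection{The construction}\label{subsec:chain}

An optimal state exists, so Lemma~\ref{lemma:rotate} gives a tight state $(\phi_0,x_0,y_0)$. Let $\alpha=c(x_0)$ and choose $\beta\in\miss(\phi_0,x_0)\setminus\set{\alpha}$. These two colors stay fixed from now on.

\subsubsection*{Input for Step $i$}
We are given a tight state $(\phi_i,x_i,y_i)$ in which $c(x_i)\in\set{\alpha,\beta}$ and $x_i$ misses both $\alpha$ and $\beta$.

\subsubsection*{Step $i$}
Lemma~\ref{lemma:rotate} gives a tight state $(\psi_i,x_i,z_i)$ with
\begin{equation}\label{eq:moved}
z_i\neq y_i.
\end{equation}
No $\alpha\beta$-edge meets $x_i$, so $\psi_i$ and $\phi_i$ have the same $\alpha\beta$-subgraph, and $x_i$ is isolated in it. Let $P_i$ be the component of $z_i$ in this subgraph. As $z_i$ is shielded, it misses $c(z_i)=c(x_i)$.

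Apply Lemma~\ref{lemma:cut} to $\psi_i$ with $p=x_i$ and $w=z_i$. The role of $\delta$ is played by $c(x_i)$, and $x_iz_i$ receives the other color of $\set{\alpha,\beta}$. We obtain a state $(\phi_{i+1},x_{i+1},y_{i+1})$, where $y_{i+1}x_{i+1}$ is the last edge of $P_i$.

\subsubsection*{Output of Step $i$}
By \eqref{eq:value}, the new state has value
\[
\Phi(\psi_i)-\omega(z_i)=\Phi(\psi_i)-\omega(x_i),
\]
so it is optimal. By Lemma~\ref{lemma:cut}, the vertex $y_{i+1}$ is shielded, $c(x_{i+1})\in\set{\alpha,\beta}$, and $x_{i+1}$ misses both colors. The new state is thus a valid input for Step $i+1$.

\subsection{The backtracking lemma}

Step $i$ changes the set of $\alpha\beta$-edges in only two ways: it adds $x_iz_i$ and it removes $y_{i+1}x_{i+1}$. Both edges meet the set
\[
I_0=\set{x\in I: c(x)\in\set{\alpha,\beta}}.
\]
Hence deleting $I_0$ from the $\alpha\beta$-subgraph leaves the same graph $A$ for all of the colorings $\phi_i$ and $\psi_i$.

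In an admissible coloring, a vertex of $I_0$ meets at most one $\alpha\beta$-edge, so it cannot be an internal vertex of $P_i$. Also $z_i\notin I$. It follows that $Q_i=P_i-x_{i+1}$ is a component of $A$. It is a path with ends $z_i$ and $y_{i+1}$.

\begin{lemma}[Backtracking]\label{lemma:back}
The vertices $x_0,x_1,x_2,\ldots$ are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose not, and take the least $i$ such that $x_{i+1}=x_j$ for some $j\leq i$. Then $x_0,\ldots,x_i$ are distinct. Since $x_i$ does not lie on $P_i$, we have $j<i$.

After Step $j$, the only $\alpha\beta$-edge at $x_j$ is $x_jz_j$. Every $\alpha\beta$-edge added or removed between then and the coloring $\psi_i$ joins one of $x_{j+1},\ldots,x_i$ to a vertex outside $I$. So $x_jz_j$ is still the only $\alpha\beta$-edge at $x_j$ in $\psi_i$. It must be the last edge of $P_i$, which gives $y_{i+1}=z_j$.

The components $Q_i$ and $Q_j$ of $A$ now share an end, so they coincide. Comparing their other ends gives $z_i=y_{j+1}$. This vertex is adjacent to both $x_i$ and $x_{j+1}$. By Lemma~\ref{lemma:junction} it is not a junction, so $x_i=x_{j+1}$ and hence $i=j+1$. But then $z_i=y_i$, contrary to \eqref{eq:moved}.
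\end{proof}

\subsection{Proof of Theorem~\ref{theo:general}}

If the theorem fails, take a minimal counterexample as in \S\ref{subsec:basics}. The construction of \S\ref{subsec:chain} then never stops. By Lemma~\ref{lemma:back}, it produces infinitely many distinct vertices of $I$. This is impossible, since $H$ is finite. \qed

\end{document}
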